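\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\T}{\mathbf T}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Cr}{\mathsf C^{\mathrm{rel}}}
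\newcommand{\Cs}{\mathsf C^{\mathrm{str}}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\nr}{nr}

\begin{document}

\title[The main conjecture for Heegner cycles]{The main conjecture for Heegner cycles\\at split, inert and ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo and Vigni proved one divisibility in an anticyclotomic main conjecture for the Heegner cycles attached to a $p$-ordinary newform of even weight, and conjectured that equality holds. We prove their conjecture. Our theorem allows the prime $p\geq5$ to be split, inert or ramified in the imaginary quadratic field, and puts no condition on the class number or on the ramification of the residual representation. Outside one class of weights modulo $p-1$, this representation is only assumed to be irreducible. The main external input is Wan's theorem on the Iwasawa theory of Hilbert modular forms.
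\end{abstract}

\maketitle

\section{Introduction}

Perrin-Riou's main conjecture (\cite{PR}) predicts that the Heegner points on an elliptic curve, taken along the anticyclotomic $\Z_p$-extension of an imaginary quadratic field, determine the characteristic ideal of the torsion part of the dual Selmer group. Howard (\cite{Ho1}) proved one of the two divisibilities. Longo and Vigni (\cite{LV}) extended his theorem to higher weights, using the cycles of \cite{BDP} and \cite{CH}, and proposed the corresponding equality as their Main Conjecture. Here we prove this conjecture, in greater generality than it was stated.

Let $f$ be a newform of even weight $k\geq2$ and level $\Gamma_0(N)$, with Fourier coefficients $a_n$. Fix a prime $p$ and an isomorphism $\bar\Q_p\simeq\C$. Let $\cO$ be the valuation ring of a finite extension of $\Q_p$ containing the $a_n$, with uniformizer $\varpi$ and residue field $\F$. Let $T$ be a stable $\cO$-lattice in the self-dual twist $V$ of the Galois representation of $f$, and set $A:=V/T$ and $\bar T:=T/\varpi T$.

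Let $K$ be any imaginary quadratic field in which the prime factors of $N$ split. Write $K_\infty=\bigcup_mK_m$ for its anticyclotomic $\Z_p$-extension, set $\Gamma:=\Gal(K_\infty/K)$ and $\Lambda:=\cO[\![\Gamma]\!]$, and let $\iota$ be the involution of $\Lambda$ that inverts $\Gamma$. The Selmer groups defined by the local conditions of Bloch and Kato give two compact $\Lambda$-modules
\[ \hat H^1_f(K_\infty,T):=\varprojlim_mH^1_f(K_m,T),\qquad\mathcal X_\infty:=\Bigl(\varinjlim_mH^1_f(K_m,A)\Bigr)^{\!\vee}. \]
The Heegner cycles of $p$-power conductor define a class $\kappa\in\hat H^1_f(K_\infty,T)$, which we recall in \S\ref{cycles}. The following theorem is proved in Section \ref{final}.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item[(a)] $p\geq5$, $p\nmid N$ and $a_p\in\cO^\times$;
\item[(b)] $\bar T$ is irreducible;
\item[(c)] if $k\equiv\frac{p+1}2\pmod{p-1}$ then $p$ divides the order of the image of $G_\Q$ in $\GL(\bar T)$.
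\end{itemize}
Then $\hat H^1_f(K_\infty,T)$ is free of rank $1$ over $\Lambda$ and $\kappa$ is not divisible by $\varpi$. There is a pseudo-isomorphism $\mathcal X_\infty\sim\Lambda\oplus M\oplus M$ with $M$ torsion, and
\[ \ch(M)=\ch(M)^\iota=\ch\Bigl(\hat H^1_f(K_\infty,T)/\Lambda\kappa\Bigr). \]
\end{theorem}

Condition (c) is empty if $p\equiv1\pmod4$ or $k=2$. The admissible triples of \cite{LV} satisfy (a)--(c), and for them $\Lambda\kappa$ is the module $\mathcal H_\infty$ of that paper (Remark \ref{compare}). Thus Theorem \ref{main} turns the divisibility of \cite[Theorem 1.1]{LV} into the conjectured equality. It also drops the requirements that $p$ split in $K$, that it be unramified in the Hecke field and prime to $(k-2)!\,\phi(N)h_K$, and that the $p$-adic image be large.

The closest earlier result is due to Longo, Pati and Vigni (\cite[Theorem B]{LPV}). They obtain the equality for square-free $N$ and for $p>k+1$ unramified in $K$. Among their hypotheses are a large image, ramification of $\bar T$ at some prime factor of $N$ and at all those congruent to $1$ modulo $p$, and, for inert $p$, the non-vanishing of $\kappa$. Castella and Wan (\cite{CW}) treat Hida families at split primes, also under ramification hypotheses. For elliptic curves, the equality was proved under such hypotheses by Burungale, Castella and Kim (\cite{BCK}), and without them, for split $p$ and surjective residual representation, by Burungale, Castella and Skinner (\cite{BCS}). Xu (\cite[\S1]{Xu}) expects the method of \cite{BCS} to extend to higher weights, at split primes, once a general enough Kolyvagin system bound is available. Lei and Neamti (\cite{LN}) prove one divisibility for certain forms of weight two, whatever the decomposition of $p$ in $K$.

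The proof has four steps. Kolyvagin's method shows that the quotient $\dd$ of the two sides of the conjecture lies in $\Lambda$ (Section \ref{kolyvagin}). We then reduce the cycles at one inert prime $q$, following Bertolini--Darmon (\cite{BD}), Cornut (\cite{Co}) and Vatsal (\cite{Va}). This expresses $\dd$ modulo $\varpi$ in terms of a form on a definite quaternion algebra. In the spirit of Greenberg--Vatsal (\cite{GV}), it also shows that the conjecture is invariant under congruences (Section \ref{supersingular}). If $p$ is unramified in $K$, we apply Wan's theorem (\cite{Wan}) to the quaternionic form over a biquadratic field (\S\ref{unramified}). The idea of such a base change comes from \cite{BCS}; using it in the definite setting avoids Beilinson--Flach elements and allows $p$ to be inert. If $p$ ramifies in $K$, we lower Selmer ranks by raising the level, much as W.~Zhang does (\cite{Zh}), but at split primes. A relation among four twisted Heegner cycles, reminiscent of \cite{GKZ}, then transfers the conjecture to $K$ from a field in which $p$ is inert (\S\ref{ramified}).

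We do not treat the primes excluded by (a)--(c). Unlike \cite{LPV}, we also do not allow prime factors of $N$ to be inert in $K$.

\section{Selmer complexes and Heegner cycles}

This section sets up the two sides of the conjecture. Conditions (a)--(c) are in force from now on, and we enlarge $\cO$ when convenient, which does not affect the theorem. We write $k=2r+2$. The discriminant of $K$ is $D$, its ring class field of conductor $c$ is $K[c]$, and $\tau$ is a complex conjugation. Frobenius elements are arithmetic. The character attached to a fundamental discriminant $d$, possibly $1$, is $\epsilon_d$. The symbol $\doteq$ denotes equality up to a unit. All newforms have trivial character.

\subsection{The Galois representation}

The determinant of $T$ is the cyclotomic character $\varepsilon$, whose reduction is $\omega$, and $\Fr_\ell$ has trace $a_\ell\ell^{-r}$ for $\ell\nmid Np$. By purity, $V$ has no cohomology over any finite extension of $\Q_\ell$ with $\ell\neq p$. Let $\alpha$ be the unit root of $X^2-a_pX+p^{k-1}$. There is an exact sequence $0\to T^+\to T\to T^-\to0$ of $G_{\Q_p}$-modules. The character $\delta$ of $T^-$ is $\varepsilon^{-r}$ times the unramified character sending $\Fr_p$ to $\alpha$.

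Inertia acts on $\bar T^+$ and $\bar T^-$ by the distinct characters $\omega^{r+1}$ and $\omega^{-r}$. We call a newform $g$ \emph{congruent} to $f$ if it is ordinary of weight $k$ and level prime to $p$, and $\bar T_g\simeq\bar T$. This isomorphism then respects the filtrations, and $a_p(g)\equiv a_p\pmod\varpi$.

\begin{lemma}\label{image}
\begin{enumerate}
\item $\bar T$ is absolutely irreducible on $G_{\Q(\mu_p)}$ and on $G_K$.
\item Some element of $G_K$ has $1$ as a simple eigenvalue on $\bar T$.
\item Let $d$ be a fundamental discriminant, and let $L$ be the composite of $\Q(T/p^jT)$, $j\geq1$, and a finite abelian extension of $\Q$ containing $K(\sqrt d)$. If $c_1,\dots,c_t\in H^1(K,\bar T\otimes\epsilon_d)$ are linearly independent, then the values of $(c_1,\dots,c_t)$ on $G_L$ span $\bar T^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\supset H_K$ be the images of $G_\Q$ and $G_K$ in $\GL(\bar T)$. As $D$ is prime to $N$, they are equal unless $D=-p$, in which case $K\subset\Q(\mu_p)$.

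(1) Being odd, $\bar T$ is absolutely irreducible. If it became reducible over $\Q(\mu_p)$, it would be induced from the quadratic subfield. Then $p\nmid|H|$, and restricting $\bar T\simeq\bar T\otimes\omega^{(p-1)/2}$ to inertia gives $k-1\equiv(p-1)/2\pmod{p-1}$. This contradicts (c).

(2) If $H_K=H$, use the image of $\tau$. Otherwise $p\equiv3\pmod4$ and $H_K$ consists of the elements of $H$ whose determinant is a square in $\F_p^\times$. It suffices to show that $H$ contains the scalars $\F_p^\times$, and that $H_K$ has an element with distinct eigenvalues in $\F_p$. We use Dickson's classification. If $p$ divides $|H|$ then, up to conjugation, $H\supset\SL_2(\F')$ and the projective image lies in $\mathrm{PGL}_2(\F')$ for some finite field $\F'$. Since $g^2\in\det(g)\SL_2(\F')$ for $g\in H$, both claims follow. If $p\nmid|H|$, then (c) shows that $\omega^{k-1}$ has order at least $6$, this order being twice an odd number. So $\bar T$ is induced from a quadratic field $K^\flat$, and $K^\flat\not\subset\Q(\mu_p)$ by (1). Each $g\notin G_{K^\flat}$ satisfies $g^2=-\omega(g)$ on $\bar T$, which gives the scalars. The square of a generator of inertia at $p$ gives the second claim.

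(3) Some element of $G_K$ acts on $\bar T\otimes\epsilon_d$ by a scalar other than $1$. Indeed, if the projective image is not dihedral then it contains a Klein four-group, so $-1$ is a commutator. If the representation is induced from $K^\flat$, then $K^\flat\neq K$ and $g^2=-\omega(g)$ for $g\in G_K\smallsetminus G_{K^\flat}$. These scalars are not all $1$, because $\omega^2\neq1$. A limit of $p$-power powers of such an element acts on $T\otimes\epsilon_d$ by a non-trivial Teichm\"uller scalar, so it is central in $\Gal(L/K)$. Hence $H^1(L/K,\bar T\otimes\epsilon_d)=0$, and the $c_i$ stay independent on $G_L$. The span of their values is a $G_K$-submodule, and by (1) it could only be proper if they were dependent.
\end{proof}

\begin{lemma}\label{local}
For each prime $v\mid p$ of $K$ there is $\sigma\in G_{K_v}$ that fixes $K_\infty$ and such that $\delta(\sigma)$ is not a root of unity.
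\end{lemma}

\begin{proof}
If $p$ does not split, take a lift of the Artin symbol of $p\in K_v^\times$; then $\delta(\sigma)=\alpha^{\pm2}$. If $p$ splits, let $y$ generate $v^h$, where $h=h_K$, and use $y/\bar y=p^h/\bar y^2\in K_v^\times$; then $\delta(\sigma)=\alpha^{\pm h}\bar y^{\pm2r}$. Both symbols are trivial in $\Gamma$. Neither value has complex absolute value $1$, since $|\alpha|=p^{r+1/2}$.
\end{proof}

\subsection{Selmer complexes}\label{complexes}

The proof requires quadratic twists.

\begin{definition}
A \emph{datum} is a pair $(K,d)$, where $K$ is as above and $d$ is a fundamental discriminant prime to $ND$. Let $c_0$ be the prime-to-$p$ part of $|d|$. The datum is \emph{regular} if all prime factors of $c_0$ split in $K$.
\end{definition}

Fix a datum. Then $\chi:=\epsilon_d|_{G_K}$ is a ring class character of conductor $|d|$. Set $\T:=T\otimes\chi\otimes\Lambda$, where $G_K$ acts on $\Lambda$ by the inverse of the tautological character. For a $\Lambda$-algebra $R$ set $T_R:=\T\otimes_\Lambda R$ and $A_R:=\Hom(T_R,\mu_{p^\infty})$. The most important cases are the discrete valuation rings $\Omega:=\Lambda/\varpi\Lambda$ and $\cO$, the latter through the trivial character of $\Gamma$.

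Let $\Sigma$ be a finite set of primes that split in $K$ and do not divide $pd$, containing the prime factors of $N$. For each $\ell\in\Sigma$ choose $\mathfrak l\mid\ell$ in $K$, with Frobenius $\gamma_{\mathfrak l}\in\Gamma$. Set
\[ P_\ell(X):=\det\bigl(1-\Fr_\ell^{-1}X\mid V^{I_\ell}\bigr),\qquad\cE:=\prod_{\ell\in\Sigma}P_\ell\bigl(\chi(\mathfrak l)\gamma_{\mathfrak l}\bigr)\in\Lambda. \]
The image of $\cE$ is non-zero in $\Omega$ because $\gamma_{\mathfrak l}\neq1$, and non-zero in $\cO$ by purity. For $v$ above $\Sigma$, the module $H^2(K_v,\T)$ is finitely generated over $\cO$, and $H^1(K_v,\T)=\T^{I_v}/(\Fr_v-1)$. So $\bigoplus_{v\mid\Sigma}H^1(K_v,\T)$ is torsion with characteristic ideal $(\cE\cE^\iota)$. At primes dividing $c_0$ all local cohomology vanishes.

Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $pd$ and $\Sigma$. For $Z=T_R$ or $A_R$ define
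\begin{align*}
\Cr(Z)&:=\mathrm{Cone}\Bigl(R\Gamma(G,Z)\to\textstyle\bigoplus_{v\mid p}R\Gamma(K_v,Z^-)\Bigr)[-1],\\
\Cs(Z)&:=\mathrm{Cone}\Bigl(\Cr(Z)\to\textstyle\bigoplus_{v\mid\Sigma}R\Gamma(K_v,Z)\Bigr)[-1].
\end{align*}
We write $\Cr_R$ and $\Cs_R$ when $Z=T_R$. These complexes are perfect and commute with base change. Conjugation by $\tau$ carries $T_R$ to $\Hom_R(T_R,R(1))$. So Poitou--Tate duality (\cite[\S6.3]{Nek2}) gives
\begin{equation}\label{duality}
H^2(\Cs_R)\simeq H^1\bigl(\Cr(A_R)\bigr)^\vee,\qquad\Cr_R\simeq R\!\Hom_R(\Cs_R,R)[-3].
\end{equation}
By Lemma \ref{image}(1) and the Euler characteristic formulas, $\Cs_\Lambda$ is represented by a map $u:P^1\to P^2$ of free modules of the same rank, placed in degrees $1$ and $2$. Then $\Cr_\Lambda$ is represented by the transpose $u^*$. The module $S:=H^1(\Cr_\Lambda)=\ker u^*$ is free, because $\Lambda$ has global dimension $2$. Define $X$ by the exact sequence
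\begin{equation}\label{PT}
0\to H^1(\Cs_\Lambda)\to S\to\textstyle\bigoplus_{v\mid\Sigma}H^1(K_v,\T)\to H^2(\Cs_\Lambda)\to X\to0.
\end{equation}
Conjugation by $\tau$ shows that $X\simeq X^\iota$.

\begin{lemma}\label{BK}
Let $v\mid p$ and let $L/K_v$ be finite. A class in $H^1(L,\T)$ that is de Rham at every finite layer maps to zero in $H^1(L,\T^-)$. The module $H^2(K_v,\T^+)$ is finite. If $d=1$ then $S=\hat H^1_f(K_\infty,T)$ and $X\sim\mathcal X_\infty$.
\end{lemma}

\begin{proof}
We omit $\chi$ from the notation. As $V$ is ordinary and pure of weight $-1$, for every finite $L'/\Q_p$ the spaces $H^1_f(L',V)$ and $H^1_g(L',V)$ both equal the image of $H^1(L',V^+)$. Thus the Bloch--Kato conditions differ from ours only through the group $H^1(L',T^-)_\tors=H^0(L',A^-)$ and its dual $H^2(L',T^+)$. By Lemma \ref{local}, the first group is finite and eventually constant along $LK_\infty/L$. Its inverse limit under corestriction therefore vanishes. Since $K_\infty$ has finitely many primes above $p$, the lemma follows.
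\end{proof}

\subsection{Heegner cycles}\label{cycles}

For $N'$ prime to $p$ let $Y=Y_0(N')$, viewed as a stack. Its automorphism groups have order prime to $p$, so its $p$-adic cohomology behaves like that of an affine curve. Let $\cV$ be the sheaf with fibre $\cV_E=\Sym^{2r}(T_pE)(-r)\otimes\cO$ at $(E,C)$. A \emph{cycle} is an element of the direct sum, over geometric points $(E,C)$, of the $\mathrm{Aut}(E,C)$-coinvariants of $\cV_E$. An isogeny $\varphi$ acts on the fibres by $\varphi_*:=\deg(\varphi)^{-r}\Sym^{2r}(\varphi)$, and the Hecke operators $T_\ell$ and $U_\ell$ are the usual sums of the maps $\ell^r\varphi_*$.

Fix a \emph{surjective} Galois- and Hecke-equivariant map
\[ \mathrm{pr}:H^1\bigl(Y_0(N)_{\bar\Q},\cV(1)\bigr)\longrightarrow T. \]
By (b) it exists and is unique up to $\cO^\times$. For a finite set of points $Z$ there is a residue sequence
\[ 0\to H^1(\bar Y,\cV(1))\to H^1(\bar Y\smallsetminus Z,\cV(1))\to\{\text{cycles supported on }Z\}\to0. \]
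Its connecting map, followed by $\mathrm{pr}$, sends a $G_L$-invariant cycle $x$ to a class $\AJ(x)\in H^1(L,T)$. This is the \'etale Abel--Jacobi map (cf.\ \cite{Nek1}). It commutes with reduction at primes not dividing $Np$. Its values are de Rham at $p$, since the middle term occurs in the cohomology of a smooth variety.

Suppose that the prime factors of $N'$ lie in $\Sigma$, and let $\mathfrak N'$ be the ideal of norm $N'$ built from the primes $\mathfrak l$. For $c$ prime to $\Sigma$ let $E_c:=\C/\cO_c$, where $\cO_c\subset K$ is the order of conductor $c$, and let $c_p$ be the $p$-part of $c$. Identify $\Sym^2(T_pE)(-1)$ with the trace zero endomorphisms of $T_pE$. The \emph{Heegner cycle} of conductor $c$ is
\[ x_c:=\bigl(E_c,\;E_c[\mathfrak N'],\;(c_p\sqrt D)^r\bigr). \]
It is defined over $K[c]$. Complex multiplication gives the following relations, in which $\ell\nmid pc$ is inert in $K$ and $\Tr$ is the trace down to $K[c]$:
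\begin{align}
\Tr x_{c\ell}&=\ell^{-r}T_\ell x_c,\qquad x_{c\ell}\equiv\Fr_\ell x_c\ \text{ at each prime above }\ell&&(c>1),\label{tame}\\
\Tr x_{cp}&=T_px_c-p^{2r}x_{c/p}&&(p\mid c),\label{wild}\\
[\cO_c^\times:\cO_{cp}^\times]\Tr x_{cp}&=T_px_c-p^r\textstyle\sum_{\mathrm N\wp=p}\Fr_\wp x_c&&(p\nmid c).\label{bottom}
\end{align}
For $c_p=p^m>1$ set $\tilde x_c:=\alpha^{-m}(x_c-p^{2r}\alpha^{-1}x_{c/p})$. By \eqref{wild}, the classes $\AJ(\tilde x_{c_0p^m})$ are compatible under corestriction. Twisting by $\chi$ and projecting to $\Gamma$, we obtain a class $\kappa\in H^1(K,\T)$. It is unramified outside $pdN$, and it lies in $S$ by Lemma \ref{BK}. The class of Theorem \ref{main} is the one with $d=1$.

Write $\kappa_R$ for the image of $\kappa$ in $H^1(\Cr_R)$. For a ring class character $\psi$ of conductor $c$ set $Z_\psi:=\sum_{\sigma\in\Gal(K[c]/K)}\psi(\sigma)\sigma x_c$. Then
\begin{equation}\label{trivial}
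\kappa_\cO\doteq\Bigl(1-\frac{\epsilon_d(p)p^r}\alpha\Bigr)\Bigl(1-\frac{\epsilon_{dD}(p)p^r}\alpha\Bigr)\AJ(Z_\chi)\quad\text{in }H^1(K,T\otimes\chi).
\end{equation}
This is immediate if $p\mid d$, and follows from \eqref{bottom} otherwise.

We also need to remove Euler factors. Set $N_\Sigma:=N\prod_{\ell\in\Sigma}\ell^{\deg P_\ell}$. The exponent of $\ell$ in $N_\Sigma$ is $2$ plus the Swan conductor, so $N_\Sigma$ depends only on $\bar T$ and $\Sigma$. Write $\prod_{\ell\in\Sigma}P_\ell(\ell^{-s})=\sum_nb_nn^{-s}$. Let $\beta_n:Y_0(N_\Sigma)\to Y_0(N)$ be the degeneracy map that divides $E$ by $C[n]$. For a map $\phi$ on cycles of level $N$ with the Hecke eigenvalues of $f$, set $\phi^\Sigma:=\phi\circ\sum_nb_n\beta_{n*}$. Then $\phi^\Sigma\circ U_\ell=0$ for $\ell\in\Sigma$. Division by $E[\mathfrak l]$ acts on Heegner cycles as $\Fr_{\mathfrak l}$, so replacing $\AJ$ by $\AJ^\Sigma$ replaces $\kappa$ by $\cE\kappa$.

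\begin{remark}\label{compare}
At the trivial character, the generalized Heegner cycle of the isogeny $\varphi:E_1\to E_{p^m}$ has class $\Sym^{2r}(\varphi)\bigl((\sqrt D)^r\bigr)=(p^m\sqrt D)^r$ in the fibre, up to a constant independent of $m$. So the classes of \cite{LV} are the $\AJ(x_{p^m})$, once the projection to $T$ is normalized as above. A normalization is implicit in the conjecture, since rescaling affects only one of its sides. For $k\geq4$, relation \eqref{bottom} shows that $\Tr\AJ(\tilde x_p)$ is $\AJ(x_1)$ times a unit of the group ring. By induction, $\AJ(\tilde x_{p^m})$ generates the same Galois module as $\AJ(x_1),\dots,\AJ(x_{p^m})$ together. Hence $\mathcal H_\infty=\Lambda\kappa$.
\end{remark}

\section{The Kolyvagin system argument}\label{kolyvagin}

In this section we prove one divisibility for an arbitrary datum. The method is Kolyvagin's, in the form developed in \cite{MR} and \cite{Ho1}. We give the argument in full because our hypotheses are weaker than those of \cite{Ho1} and \cite{LV}.

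\subsection{Derivative classes}

Fix $j\geq1$. A \emph{Kolyvagin prime} is a prime $\ell\nmid pdND$ whose Frobenius in $K(\sqrt d,T/p^jT)$ is conjugate to $\tau$. Then $p^j$ divides $\ell+1$ and $a_\ell$, and $G_{K_\ell}$ acts trivially on $\T/p^j$. Let $n$ denote a square-free product of such primes, and let $K(n)$ be the maximal $p$-extension of $K$ in $K[n]$. Then $\Gal(K(n)/K(1))$ is the product of the cyclic inertia groups $G_\ell=\langle\sigma_\ell\rangle$ for $\ell\mid n$. A class is \emph{transverse} at $\ell$ if it becomes trivial over the completion of $K(\ell)$.

Let $\mathfrak b\subset\Lambda$ be an ideal of finite index that kills $H^2(K_v,\T^+)$ for $v\mid p$ and the $\cO$-torsion of $H^2(K_v,\T)$ for $v\mid\Sigma$.

\begin{proposition}\label{classes}
There are classes $\kappa_n\in H^1(K,\T/p^j)$, with $\kappa_1$ the image of $\kappa$, such that:
\begin{enumerate}
\item $\kappa_n$ is unramified outside $pn$ and $\Sigma$, and transverse at the prime factors of $n$;
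\item $\kappa_{n\ell}(\sigma_\ell)=\pm\Fr_\ell\cdot\kappa_n(\Fr_\ell^2)$, where $\Fr_\ell$ acts on the factor $T$ of $\T$;
\item for $b\in\mathfrak b$, the class $\loc_v(b\kappa_n)$ comes from $H^1(K_v,\T^+)$ if $v\mid p$ and from $H^1(K_v,\T)$ if $v\mid\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cycles $\tilde x_{c_0np^m}$ define $\kappa[n]\in H^1(K(n),\T)$. Let $\mathcal D_n:=\prod_{\ell\mid n}\sum_{0\leq i<|G_\ell|}i\sigma_\ell^i$. By \eqref{tame}, the class $\mathcal D_n\kappa[n]$ is invariant modulo $p^j$ under $\Gal(K(n)/K(1))$. It descends uniquely to $K(1)$, because $\T/p^j$ has no invariants over $K(n)$. Let $\kappa_n$ be its corestriction to $K$. The class $\kappa[n]$ is unramified outside $pdN$, and $\mathcal D_\ell$ acts on unramified classes at $\ell$ by a multiple of $p^j$. This gives (1).

For (2), write $\mathsf F=\Fr_\ell$. Represent $\kappa[n]$ by a cocycle $y_0$. Represent $\kappa[n\ell]$ by a cocycle $y$ on $G_{K(n)}$ with values in $\T[G_\ell]$ and augmentation $a_\ell\ell^{-r}y_0$. Modulo $p^j$, the values of $y$ lie in the augmentation ideal $J$. Its image in $(\T/p^j)\otimes J/J^2\simeq\T/p^j$ represents, up to sign, the descent of $\mathcal D_\ell\kappa[n\ell]$ to $K(n)$. Locally at $\ell$ we can write $y=\partial w+\mathrm Ny_1$, where $\mathrm N$ is the norm element and $y_1$ is an unramified cocycle with values in $\T$. So the descended class takes the value $\pm w_0$ at $\sigma_\ell$, where $w_0$ is the augmentation of $w$. The congruence in \eqref{tame} says that $y_1(\mathsf F^2)\equiv\frac{\ell+1}{|G_\ell|}\mathsf Fy_0(\mathsf F^2)$ modulo $(\mathsf F^2-1)\T$. Taking augmentations, we get
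\[ (\mathsf F^2-1)w_0\equiv\bigl(a_\ell\ell^{-r}-(\ell+1)\mathsf F\bigr)y_0(\mathsf F^2)=-\ell(\mathsf F^2-1)\mathsf F^{-1}y_0(\mathsf F^2)\pmod{p^j(\mathsf F^2-1)\T}. \]
As $\mathsf F^2-1$ is injective, $w_0\equiv\mathsf Fy_0(\mathsf F^2)$ modulo $p^j$. The same holds for all Galois conjugates of the two classes, and (2) follows.

Let $v\mid p$. By Lemma \ref{BK}, the image of $\kappa_n$ in $H^1(K_v,\T^-/p^j)$ vanishes over a completion of $K(n)$. As $\T^-/p^j$ has no invariants over that field, the image is zero. So $\loc_v\kappa_n$ comes from $\T^+/p^j$, and the obstruction to lifting it lies in $H^2(K_v,\T^+)$. For $v\mid\Sigma$ the obstruction lies in $H^2(K_v,\T)[p^j]$. This proves (3).
\end{proof}

\subsection{Descent}

Let $\psi:\Gamma\to R^\times$ be a character, where $R$ is the valuation ring of a finite extension of $\cO[1/p]$, with uniformizer $\pi$. Put $V_R:=T_R[1/p]$. We exclude the finitely many $\psi$ with $H^1(K_v,V_R)\neq0$ for some $v\mid\Sigma$. On $V_R$ we take as local conditions the image of $H^1(K_v,V_R^+)$ for $v\mid p$, and the unramified classes elsewhere. They propagate to $V_R/T_R$ and define a Selmer group $\Sel_\psi$.

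\begin{proposition}\label{descent}
Let $b\in\mathfrak b$, and suppose that $b\kappa_R$ is non-zero and exactly divisible by $\pi^i$ in $H^1(K,T_R)$. Then $\Sel_\psi\simeq(R[1/p]/R)\oplus M_\psi\oplus M_\psi$ with $\len M_\psi\leq i$.
\end{proposition}

\begin{proof}
Fix $m\geq1$ and take $j$ with $p^j\in\pi^{m+i}R$. Let $H_m(n)\subset H^1(K,T_R/\pi^m)$ be the Selmer group that is transverse at the prime factors of $n$ and has the propagated conditions elsewhere. These conditions are conjugate self-dual. By Lemma \ref{image}(1) we have $H_m(1)=\Sel_\psi[\pi^m]$ and $H_m(n)[\pi]\simeq H_1(n)$. It suffices to prove, for all $m$, that
\begin{equation}\label{goal}
\len H_m(1)\in\{m,m+2,\dots,m+2i\}.
\end{equation}

Let $i(n)$ be the largest $t\leq m+i$ such that $b\kappa_n$ vanishes in $H^1(K,T_R/\pi^t)$; thus $i(1)=i$. Suppose that $i(n)\leq i$. Dividing $b\kappa_n$ modulo $\pi^{m+i(n)}$ by $\pi^{i(n)}$ gives a class $s_n\in H_m(n)$ with non-zero reduction $\bar s_n\in H_1(n)$.

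\emph{Step 1: adding a prime.} Let $\ell\nmid n$ satisfy $\loc_\ell\bar s_n\neq0$. By Proposition \ref{classes}(2), $i(n\ell)\leq i(n)$, and $\loc_\ell s_{n\ell}$ is $\pi^{i(n)-i(n\ell)}$ times a primitive vector.

The group $H^1(K_\ell,T_R/\pi^m)$ is the direct sum of its unramified and transverse parts, each free of rank $2$ over $R/\pi^m$. Both are isotropic for the perfect symmetric form $(y,y')\mapsto\mathrm{inv}(y\cup\Fr_\ell y')$. Choose dual bases $e_1,e_2$ and $e_1^*,e_2^*$ of the two parts, with $e_1=\loc_\ell s_n$. Let $W$ be the image under $\loc_\ell$ of the Selmer group obtained from $H_m(n)$ by dropping the condition at $\ell$. By global duality $W=W^\perp$. As $e_1\in W$, we have $W=\langle e_1\rangle\oplus W'$, where $W'\subset\langle e_2,e_2^*\rangle$ is its own annihilator. Define $a\leq m$ by $W'\cap\langle e_2^*\rangle=\langle\pi^ae_2^*\rangle$. Then $W'$ is generated by $\pi^ae_2^*$ and a vector $\pi^{m-a}e_2+ye_2^*$, whose isotropy forces $\pi^a\mid y$. Hence
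\[ W=\langle e_1,\ \pi^{m-a}e_2,\ \pi^ae_2^*\rangle. \]
Intersecting $W$ with the two parts, we find
\begin{equation}\label{step}
\len H_m(n\ell)=\len H_m(n)-2a,\qquad i(n\ell)\leq i(n)-a.
\end{equation}
Moreover, $a>0$ if $\loc_\ell$ has rank $2$ on $H_1(n)$.

\emph{Step 2: choosing primes.} Suppose that $\dim H_1(n)\geq2$. We show that one or two applications of Step 1 achieve $a>0$. The module $U:=T_R/\pi$ extends to $G_\Q$, as a scalar extension of $\bar T\otimes\epsilon_d$. Let $H^\pm$ be the projections of $H_1(n)$ to the $\tau$-eigenspaces of $H^1(K,U)$. Let $g$ fix $K(\sqrt d,T/p^jT)$. At a prime with Frobenius $\tau g$, a class $c\in H^\pm$ localizes to $(1\pm\tau)c(g)$. By Lemma \ref{image}(3), the resulting localization maps form an additive group that spans
\[ \Hom(H^+,U^{\tau=1})\oplus\Hom(H^-,U^{\tau=-1}). \]
A non-zero polynomial of degree at most $3<p$ cannot vanish on such a group.

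If $H^+$ and $H^-$ are both non-zero, some map in this space has rank $2$ on $H_1(n)$. Apply the last remark to the product of a $2\times2$ minor and a coordinate of the image of $\bar s_n$. Chebotarev's theorem then gives a prime $\ell$ as in Step 1 with $a>0$.

If $H_1(n)$ lies in one eigenspace, choose any $\ell$ with $\loc_\ell\bar s_n\neq0$. Then $\loc_\ell$ has rank $1$ on $H_1(n)$, and its non-zero kernel lies in $H_1(n\ell)$. By Step 1 for $m=1$, the group $H_1(n\ell)$ also contains a class localizing to $e_2^*$. This vector is orthogonal to $e_1$, so it has the opposite sign. The previous case therefore applies to $n\ell$.

After finitely many steps we reach $n$ with $\dim H_1(n)=1$. Then $H_m(n)$ is generated by $s_n$ and has length $m$, and \eqref{goal} follows from \eqref{step}.
\end{proof}

\subsection{The structure theorem and the defect}

\begin{theorem}\label{bound}
If $\kappa\neq0$, then $S$ has rank $1$ and $X\sim\Lambda\oplus M\oplus M$, where $M$ is torsion and $\ch(M)=\ch(M)^\iota$ divides $\ch(S/\Lambda\kappa)$.
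\end{theorem}

\begin{proof}
Let $\gamma$ generate $\Gamma$. Normalize valuations and lengths by $v(p)=1$, and put $\|\psi\|:=\min\{v(\varpi),v(\psi(\gamma)-1)\}$. For a finite $\Lambda$-module $Q$, the groups $\mathrm{Tor}_i^\Lambda(Q,R)$ have length $O(\|\psi\|)$. We discard finitely many $\psi$ as needed.

By \eqref{duality} and \eqref{PT}, the modules $X\otimes R$ and $\Sel_\psi^\vee$ differ only by subquotients of the groups $H^2(K_v,\T^+)\otimes R$ for $v\mid p$, their duals, and $\mathrm{Tor}_1^\Lambda(H^2(K_v,\T),R)$ for $v\mid\Sigma$. For almost all $\psi$, only the maximal finite submodule of $H^2(K_v,\T)$ contributes to the last group. So all these errors have length $O(\|\psi\|)$. Since $\kappa_R\neq0$ for almost all $\psi$, Proposition \ref{descent} shows that $X$, and hence $S$, has rank $1$.

Write $S=\Lambda s$, $\kappa=\mathfrak ks$ and $\ch(X_\tors)=(\mathfrak x)$. The coordinates of $s$ in $(P^2)^*$ have no common factor, and the torsion of $H^1(K_v,T_R^-)$ has length $O(\|\psi\|)$. So the divisibility of $\kappa_R$ in $H^1(K,T_R)$ is $v(\psi(\mathfrak k))+O(\|\psi\|)$. We may also choose $b\in\mathfrak b$ with $v(\psi(b))=O(\|\psi\|)$. Proposition \ref{descent} now gives a constant $C$ with
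\[ v\bigl(\psi(\mathfrak k^2/\mathfrak x)\bigr)\geq-C\|\psi\|. \]
Thus $\mathfrak k^2/\mathfrak x$ has no pole in the open unit disc. Letting $\|\psi\|\to0$ shows that its $\mu$-invariant is non-negative, so it lies in $\Lambda$.

Finally, let $(\mathfrak q)$ be a prime of height one, and let $\bigoplus_i\Lambda/\mathfrak q^{n_i}$ be the corresponding part of $X_\tors$, up to pseudo-isomorphism. Let $\psi$ tend to a zero of $\mathfrak q$, or let $\|\psi\|\to0$ if $\mathfrak q=\varpi$. The cyclic factors of $M_\psi\oplus M_\psi$ then have lengths $n_iv(\psi(\mathfrak q))+O(\|\psi\|)$ or $O(\|\psi\|)$, and $v(\psi(\mathfrak q))/\|\psi\|\to\infty$. So each $n_i$ occurs an even number of times. The symmetry under $\iota$ follows from $X\simeq X^\iota$.
\end{proof}

\begin{definition}
If $\kappa\neq0$, the \emph{defect} is $\dd=\dd(f,K,d):=\mathfrak k^2/\mathfrak x\in\Lambda$, with notation as in the proof above. Up to units it does not depend on $\Sigma$.
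\end{definition}

The main conjecture says that $\dd$ is a unit. Let $R$ be $\Omega$ or $\cO$, with normalized valuation $v_R$. The map $H^1(\Cs_R)\to H^1(\Cr_R)$ is an injection of free modules with finite cokernel. Let $\ind$ denote the index of divisibility in $H^1(\Cr_R)$, and set
\[ \nu_R:=\len H^2(\Cs_R)_\tors+\len\bigl(H^1(\Cr_R)/H^1(\Cs_R)\bigr). \]

\begin{proposition}\label{special}
Suppose that $\kappa\neq0$. Then $\kappa_R\neq0$ if and only if $v_R(\dd)<\infty$ and $H^1(\Cr_R)$ has rank $1$. In that case
\[ v_R(\dd)=2\ind(\cE\kappa_R)-\nu_R. \]
\end{proposition}

\begin{proof}
Represent $\Cs_\Lambda\to\Cr_\Lambda$ by a chain map, with component $P^1\to(P^2)^*$ in degree $1$. Let $\mathcal R\in(P^2)^*\otimes(P^2)^*$ be the image of the adjugate $\mathrm{adj}(u)\in P^1\otimes(P^2)^*$. Over a discrete valuation ring, the adjugate of a matrix of corank at least $2$ is zero. In corank $1$ it is the tensor product of generators of $\ker u$ and $\ker u^*$, multiplied by the order of the torsion of the cokernel. Applying this at the primes of height one and using \eqref{PT}, we get $\mathcal R\doteq\cE\cE^\iota\mathfrak x\,s\otimes s$. Hence
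\[ \cE\cE^\iota\,\kappa\otimes\kappa\doteq\dd\,\mathcal R. \]
This identity holds in a free module, so it can be specialized to $R$. The image of $\mathcal R$ is non-zero exactly when $H^1(\Cr_R)$ has rank $1$, and its index of divisibility is then $\nu_R$. Since $v_R(\cE)=v_R(\cE^\iota)<\infty$, the result follows.
\end{proof}

\section{Supersingular reduction of Heegner cycles}\label{supersingular}

The aim of this section is to show that $\kappa_\Omega\neq0$ for a regular datum, and to compute $v_\Omega(\dd)$.

\subsection{The supersingular module}

A prime $q\nmid pdND$ is \emph{special of depth $m$} if its Frobenius in $K(T/\varpi^mT,\mu_{Np})$ is conjugate to $\tau$. Fix such a prime, a place of $\bar\Q$ above it, and a sign $\eta$. The depth is $1$ unless we say otherwise. Identify $T/(\Fr_q-\eta,\varpi^m)T$ with $\cO/\varpi^m$. Evaluating an unramified class at $\Fr_q^2$ and projecting to this quotient gives a map $\loc_q^\eta$. As $q\cO_K$ splits completely in $K[c_0p^\infty]$, we obtain $\loc_q^\eta:H^1(\Cr_R)\to R/\varpi^m$.

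Let $\cS(N')$ be the module of cycles on $Y_0(N')_{\bar\F_q}$ supported on supersingular points. Heegner cycles reduce into it, and we use the same symbols for their reductions. Every supersingular curve has a model over $\F_{q^2}$ with Frobenius $-q$, so $\Fr_q^2$ acts trivially on $\cS(N')$. The Abel--Jacobi map over $\F_{q^2}$ therefore gives
\[ \phi_f:=\loc_q^\eta\circ\AJ:\cS(N)\longrightarrow\cO/\varpi^m. \]
This functional has the Hecke eigenvalues of $f$ away from $q$, and $\phi_f\circ\Fr_q=\eta\phi_f$.

For a functional $\phi$ on which $T_p$ acts by a unit, form the cycles $\tilde x_c$ with the corresponding unit root, and set
\[ \theta(\phi):=\lim_n\sum_{\sigma\in\Gal(K[c_0p^n]/K)}\chi(\sigma)\,\phi(\sigma\tilde x_{c_0p^n})\,\sigma^{-1}, \]
projected to the completed group ring of $\Gamma$. Since $\AJ$ commutes with reduction,
\begin{equation}\label{reciprocity}
\loc_q^\eta(\kappa)=\theta(\phi_f),\qquad\loc_q^\eta(\cE\kappa)=\theta(\phi_f^\Sigma).
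\end{equation}

\begin{lemma}\label{ihara}
The functional $\phi_f$ is surjective.
\end{lemma}

\begin{proof}
Let $\rho:Y(Np)\to Y_0(N)$ be the covering of full level $Np$. It trivializes $\cV/\varpi$, so this sheaf is a quotient of a sum of copies of $\rho_*\F$. Geometric $H^1$ is right exact on an affine curve. Hence some map $\rho_*\F\to\cV/\varpi$ induces a non-zero $G_\Q$-equivariant map $H^1(Y(Np)_{\bar\Q},\F(1))\to\bar T$. Let $J$ be the Jacobian of $X(Np)$. The Galois action on the cusps is abelian, so $J[p]\otimes\F$ already maps onto $\bar T$. By Lang's theorem, $J(\F_{q^2})\otimes\F$ then maps onto $H^1(\F_{q^2},\bar T)$.

As $q\equiv-1\pmod{Np}$, the components and the supersingular points of $X(Np)$ are rational over $\F_{q^2}$. By Ihara's theorem (\cite{Ih}), a component has no non-trivial unramified covering in which all supersingular points split. By class field theory, $J(\F_{q^2})$ is thus generated by supersingular divisors. The lemma follows, since Abel--Jacobi maps commute with push-forward.
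\end{proof}

\subsection{Non-vanishing modulo $\varpi$}

Let $B$ be the quaternion algebra ramified at $q$ and $\infty$, with reduced norm $\nr$. Reduction of endomorphisms gives $K\subset B$. Supersingular curves with level structure are described by double cosets $B^\times\backslash\hat B^\times/H$, and the Galois action on CM points reduces to left multiplication by $\hat K^\times$. We use the following result (\cite[Corollary 2.10]{CV}), which holds for every decomposition type of $p$.

\begin{theorem}[Cornut--Vatsal]\label{CV}
Let $H\subset\hat B^\times$ be open and compact, and let $\mathfrak R\subset\hat K^\times$ be a finite set of elements that are distinct modulo $K^\times\Q_p^\times\hat K^{(p)\times}$. Let $g\in\hat B^\times$ and $g_n\in\GL_2(\Q_p)$, with the classes of $gg_n$ in $K^\times\backslash\hat B^\times/H$ distinct. Then for $n\gg0$ the set
\[ \bigl\{(stgg_n)_{t\in\mathfrak R}:s\in\hat K^\times\bigr\}\subset(B^\times\backslash\hat B^\times/H)^{\mathfrak R} \]
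is a union of fibres of the map $\nr$ to $(\Q_{>0}^\times\backslash\hat\Q^\times/\nr H)^{\mathfrak R}$.
\end{theorem}

The next proof adapts the arguments of \cite{Va} and \cite[\S5]{ChH}.

\begin{proposition}\label{mu}
If the datum is regular then $\theta(\phi_f)\neq0$ in $\Omega$. Hence $\kappa_\Omega\neq0$, and $\phi_f^\Sigma$ is surjective.
\end{proposition}

\begin{proof}
We consider locally constant $\F$-valued functions on $B^\times\backslash\hat B^\times/\hat\Q^\times$, and use the following fact.

\smallskip
$(*)$ \emph{A function with the eigenvalues of $f$ at almost all primes split in $K$ is zero if it factors through $\nr$, or if it is invariant under $\SL_2(\Q_\ell)$ for some $\ell\neq q$.}
\smallskip

\noindent The second case reduces to the first by strong approximation. In the first, a non-zero function would force $\Fr_\ell$ to have trace $2$ on $\bar T$ for almost all $\ell$ congruent to $1$ modulo some integer. This contradicts absolute irreducibility.

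For a supersingular point $(E,C)$ with a basis of $E[p]$, let $\mathfrak n$ be the endomorphism $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ of $E[p]$. Define
\[ \Phi:=\phi_f(E,C,\mathfrak n^r)\ \text{ if }r>0,\qquad\Phi:=\phi_f(E,C)-\alpha^{-1}\phi_f(E/\ker\mathfrak n,C)\ \text{ if }r=0. \]
We claim that $\Phi\neq0$. An isogeny of degree $p$ has rank $1$ on $E[p]$. So for $r>0$ the image of $T_p$ modulo $\varpi$ lies in the span of the vectors $\mathfrak n^r$, and the claim follows from Lemma \ref{ihara} and ordinarity. For $r=0$, the vanishing of $\Phi$ would make $\phi_f$ invariant under $\SL_2(\Q_p)$, against $(*)$.

For $n\geq1$, the element $p^n\sqrt D$ acts on $E_{c_0p^n}[p]$ as a non-zero nilpotent, whose kernel is that of $E_{c_0p^n}\to E_{c_0p^{n-1}}$. Hence there are $g$ and $g_n$ as in Theorem \ref{CV} such that $\phi_f(\sigma_s\tilde x_{c_0p^n})=\alpha^{-n}\Phi(sgg_n)$, where $\sigma_s$ is the automorphism attached to $s\in\hat K^\times$. Let $\Delta$ be the torsion subgroup of $\Gal(K[c_0p^\infty]/K)$. It suffices to find, for some large $n$, an $s$ with
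\begin{equation}\label{sum}
\sum_{t\in\Delta}\chi(t)\Phi(stgg_n)\neq0.
\end{equation}

Let $\Delta_1\subset\Delta$ consist of the elements represented by ideles with trivial component at $p$. The group $\bigoplus_{\ell\neq p}K_\ell^\times/\Q_\ell^\times\cO_{c_0,\ell}^\times$ injects into $\Gal(K[c_0p^\infty]/K)$, so
\[ \Delta_1=\prod_{\ell\mid D,\ \ell\neq p}\Z/2\Z\ \times\prod_{\ell^e\|c_0}(\Z/\ell^e\Z)^\times. \]
Put $\Phi'(y):=\sum_{t\in\Delta_1}\chi(t)\Phi(y\,g^{-1}tg)$, and let $\mathfrak R\ni1$ represent $\Delta/\Delta_1$. The sum in \eqref{sum} equals $\sum_{t\in\mathfrak R}\chi(t)\Phi'(stgg_n)$.

The function $\Phi'$ arises from $\Phi$ by commuting operators, one for each prime $\ell$ in the product. We check that none of them kills a non-zero eigenfunction $\Psi$ fixed by $\GL_2(\Z_\ell)$. If $\ell\mid D$, the operator is $1\pm w$, where $\det w$ has valuation $1$. If it killed $\Psi$, then $\Psi$ would also be fixed by $w\GL_2(\Z_\ell)w^{-1}$. If $\ell^e\|c_0$, the operator is a translate of $\sum_a\chi_\ell(a)\left(\begin{smallmatrix}1&a/\ell^e\\0&1\end{smallmatrix}\right)$, with $\chi_\ell$ primitive modulo $\ell^e$. On the eigenspace of a primitive additive character it acts by a non-zero Gauss sum. If it killed $\Psi$, then $\Psi$ would be fixed by $\left(\begin{smallmatrix}1&1/\ell\\0&1\end{smallmatrix}\right)$. In both cases $\Psi$ would be invariant under $\SL_2(\Q_\ell)$, against $(*)$. So $\Phi'\neq0$.

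Next, $\Phi'$ does not factor through $\nr$ on either of the sets $\epsilon_D\circ\nr=\pm1$. Otherwise $(1\pm\epsilon_D\circ\nr)\Phi'=0$ by $(*)$. This would give $\bar T\simeq\bar T\otimes\epsilon_D$, against Lemma \ref{image}(1).

As $s$ varies, $sgg_n$ meets every fibre of $\nr$ in one of these two sets. So for $n\gg0$, Theorem \ref{CV} gives two values of $s$ for which the terms $\Phi'(stgg_n)$ agree when $t\neq1$ and differ when $t=1$. One of them satisfies \eqref{sum}. The last assertions follow from \eqref{reciprocity}.
\end{proof}

\subsection{Multiplicity one and central values}

Let $\HH$ be the $\cO$-algebra of endomorphisms of $\cS:=\cS(N_\Sigma)$ generated by $\Fr_q$, the $U_\ell$ for $\ell\in\Sigma$, and the $T_\ell$ for the remaining $\ell\neq q$. Let $\m$ be the ideal generated by $\varpi$, $\Fr_q-\eta$, the $U_\ell$ and the $T_\ell-a_\ell$. It is maximal by Proposition \ref{mu}, applied with $d=1$. The next argument is Ribet's (\cite[Theorem 6.4]{Ri}).

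\begin{lemma}\label{multone}
$\dim_\F\cS/\m\cS=1$. Hence $\cS_\m$ is free of rank $1$ over $\HH_\m$.
\end{lemma}

\begin{proof}
Suppose that $r>0$. Let $\mathcal M$ be the free $\cO$-module on supersingular triples $(E,C,Q)$, where $Q$ is a point of order $p$. Fix a generator of $\mu_p$, and map $\mathcal M$ to $\cS/\varpi$ by $(E,C,Q)\mapsto(E,C,Q^{2r})$. This map takes $U_p$ to $T_p$, the diamond operator $\langle a\rangle$ to $a^{2r}$, and $\Fr_q$ to $q^r\Fr_q$. It commutes with the other operators, and its image contains that of $T_p$. So $\cS/\m\cS$ is a quotient of $\mathcal M/\m'\mathcal M$, for an ordinary maximal ideal $\m'$ of weight $2$ whose Galois representation is a twist of $\bar T$.

As $\m'$ is not Eisenstein, we may replace $\mathcal M$ by its part of degree zero. Up to extension of scalars, this is the character group of the torus in the reduction at $q$ of the Jacobian $J$ of level $\Gamma_0(N_\Sigma q)\cap\Gamma_1(p)$, and $U_q$ acts on it as Frobenius up to a diamond operator. So $\Hom(\mathcal M/\m'\mathcal M,\mu_p)$ is a subspace of $J[\m']$ on which $\Fr_q$ acts by a scalar. The ideal $\m'$ is ordinary and $p$-distinguished, so $J[\m']$ has dimension $2$ by \cite[Theorem 2.1(ii)]{Wi}. Since $\Fr_q$ has distinct eigenvalues on $\bar T$, the subspace has dimension at most $1$.

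If $r=0$, apply the same argument to $\cS$ and $J_0(N_\Sigma q)$, using \cite[Theorem 2.1(i)]{Wi}.
\end{proof}

By the Jacquet--Langlands correspondence, $\cS_\m\otimes\bar\Q_p$ decomposes according to the newforms $h$ congruent to $f$ that have level $N_hq$ with $N_h\mid N_\Sigma$ and satisfy $a_q(h)=\eta q^r$. On the oldforms of $h$ at $\ell\in\Sigma$, the operator $U_\ell$ has $0$ as a simple eigenvalue, and its other eigenvalues are units. So each $h$ contributes one line, and $\HH_\m$ is reduced. The eigenfunctional of $h$ is $\phi_h^\Sigma$, where $\phi_h$ is the new eigenfunctional on $\cS(N_h)$ and the Euler factors removed are those of $h$. We scale $\phi_h$ so that $\phi_h^\Sigma$ maps onto $\cO$. By Lemma \ref{multone},
\begin{equation}\label{congruence}
\phi_h^\Sigma\doteq\phi_f^\Sigma\pmod\varpi.
\end{equation}

We need Waldspurger's formula in the explicit form of \cite[Theorem 1.8]{CST}. There is a constant $C_h\neq0$, depending only on $\phi_h$, with the following property. Let $K$ be any imaginary quadratic field in which $q$ is inert and the prime factors of $N_h$ split, and let $\psi$ be a ring class character of conductor $c$ prime to $N_hq$. Then
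\begin{equation}\label{waldspurger}
\phi_h(Z_\psi)\,\phi_h(Z_{\psi^{-1}})=C_h\cdot|\cO_c^\times|^2\cdot c\sqrt{|D|}\cdot|c_p^2D|^r\cdot L(h/K,\psi,k/2).
\end{equation}
Here $|c_p^2D|^r$ is, up to a constant depending only on $r$, the squared length of the $K^\times$-invariant vector $(c_p\sqrt D)^r$ in the representation of $B^\times/\Q^\times$ of dimension $2r+1$.

\subsection{The defect modulo $\varpi$}

Let $\bar T^0\subset\bar T$ be the line on which $\Fr_q=-\eta$. The four-dimensional space $H^1(K_q,\bar T)$ contains two Lagrangian planes that meet in a line: the unramified subspace $\cU$, and $\cN:=H^1(K_q,\bar T^0)$. The map $\loc_q^\eta$ is the projection to $\cU/(\cU\cap\cN)$.

In this subsection we allow ramification at $q$ in the complexes with discrete coefficients. For a subspace $\mathcal F\subset H^1(K_q,\bar T)$, let $Y_{\mathcal F}$ be the dual of the group of classes in $H^1(\Cr(A_\Omega))$ that lie in $\mathcal F\otimes\Omega^\vee$ at $q$. For $h$ as above, let $A_{h,\Lambda}$ be the analogue of $A_\Lambda$, and let $Y_h$ be the dual of the kernel of $H^1(\Cr(A_{h,\Lambda}))\to H^1(K_q,A_{h,\Lambda})$. The following computation is of the kind used for bipartite Euler systems (\cite{Ho2}).

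\begin{proposition}\label{formula}
Let the datum be regular. Then $Y_\cN$ has finite length, and
\[ v_\Omega(\dd)=2v_\Omega\bigl(\theta(\phi_f^\Sigma)\bigr)-\len Y_\cN. \]
Moreover, $Y_h$ is a torsion $\Lambda$-module, and $v_\Omega(\dd)\leq2\lambda\bigl(\theta(\phi_h^\Sigma)\bigr)-\lambda(Y_h)$.
\end{proposition}

\begin{proof}
By Propositions \ref{special} and \ref{mu}, $H^1(\Cr_\Omega)$ has rank $1$ and $\loc_q^\eta$ is non-zero on it. Let $a$ be the length of the cokernel. By \eqref{reciprocity}, $v_\Omega(\theta(\phi_f^\Sigma))=\ind(\cE\kappa_\Omega)+a$. So the first formula amounts to $\len Y_\cN=\nu_\Omega+2a$.

We have $Y_\cU=H^2(\Cs_\Omega)$ by \eqref{duality}. Global duality gives an exact sequence
\[ H^1(\Cs_\Omega)\xrightarrow{\loc_q^\eta}\Omega\longrightarrow Y_{\cU+\cN}\longrightarrow Y_\cU\longrightarrow0. \]
So $Y_{\cU+\cN}$ has torsion of length $\nu_\Omega+a$, and the same torsion-free quotient as $Y_\cU$. Now $Y_\cN$ is the cokernel of the map $\Omega\to Y_{\cU+\cN}$ dual to localization in $(\cU+\cN)/\cN$. The divisible part of $Y_\cU^\vee$ is identified with $H^1(\Cr_\Omega)\otimes\Omega^\vee$ by $\tau$, and this identification changes $\loc_q^\eta$ by a unit. Hence the image of $\Omega$ in the torsion-free quotient has colength $a$. This proves the first formula.

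Since $H^1(K_q,V_h)=0$, the kernel of $H^1(K_q,\bar T)\to H^1(K_q,V_h/T_h)$ is the image of $H^1(K_q,T_h)$, and it is Lagrangian. As $a_q(h)=\eta q^r$, the module $T_h|_{G_{K_q}}$ has a submodule $\cO(1)$ lifting $\bar T^0$. By Kummer theory the kernel contains $\cN$, so it equals $\cN$. Therefore $Y_h/\varpi Y_h\simeq Y_\cN$. Thus $Y_h$ is torsion with $\lambda(Y_h)\leq\len Y_\cN$, and we conclude by \eqref{congruence}.
\end{proof}

\begin{corollary}\label{invariance}
Let $g$ be congruent to $f$, and suppose that the prime factors of its level split in $K$. Then $\dd(f,K,1)$ is a unit if and only if $\dd(g,K,1)$ is.
\end{corollary}

\begin{proof}
Choose $\Sigma$ and $q$ that work for both forms. By Lemma \ref{multone}, the right-hand side of the first formula in Proposition \ref{formula} is the same for $f$ and $g$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

By Lemma \ref{BK}, Theorem \ref{bound} and Proposition \ref{mu}, it remains to show that $\dd(f,K,1)$ is a unit.

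\subsection{Split and inert primes}\label{unramified}

We first recall Wan's theorem. Let $h$ be an ordinary newform of even weight and level $N'$ prime to $p$. Let $F$ be a real quadratic field of discriminant $D_F$ prime to $pN'$, and let $\mathcal K/F$ be a quadratic CM extension. Let $\mathbb I$ be the normal coefficient ring of the Hida family of $h$. Let $\Gamma_{\mathcal K}\simeq\Z_p^3$ be the Galois group of the composite of the cyclotomic and anticyclotomic extensions of $\mathcal K$. The Hida family and the characters of $\Gamma_{\mathcal K}$ give a deformation $\mathcal T$ of the self-dual representation $T_h|_{G_{\mathcal K}}$ to $\mathbb I[\![\Gamma_{\mathcal K}]\!]$.

Let $\Sigma'$ be a finite set of primes containing those that divide $pN'$ or ramify in $\mathcal K$. Let $\mathcal Y$ be the dual of Greenberg's Selmer group for $\mathcal T$, with no condition at the primes in $\Sigma'$ other than $p$. Let $\mathscr L$ be the corresponding $\Sigma'$-imprimitive $p$-adic $L$-function (\cite[\S7.3]{Wan}). It is a normalization of Hida's $p$-adic Rankin $L$-function, which interpolates all critical values (\cite{Hi}), and we need only the following property. Consider a specialization $T_{h'}\otimes\xi$ of $\mathcal T$, where $h'$ has weight $k'$ and level prime to $p$, and $\xi$ has finite order and is ramified at all primes above $p$. The value of $\mathscr L$ there is $L^{\Sigma'}(h'/\mathcal K,\xi,k'/2)$, divided by a period that depends only on $h'$, and multiplied by a $p$-adic unit, a Gauss sum of $\xi$ and a fixed power of the norm of its conductor.

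\begin{theorem}[Wan]\label{wan}
Suppose that $\mathcal K/F$ is ramified at some finite prime, and split at all primes dividing $pN'D_F$. Suppose that $\bar T_h$ is absolutely irreducible on $G_{\mathcal K}$ and on $G_{F(\mu_p)}$, and that no prime of $F$ dividing $N'$ has norm congruent to $-1$ modulo $p$. Then $\ch(\mathcal Y)\subset(\mathscr L)$ in $\mathbb I[\![\Gamma_{\mathcal K}]\!]$.
\end{theorem}

This is \cite[Theorem 3]{Wan} for the base change of $h$ to $F$. It requires no congruence on the weight (cf.\ \cite[\S1.1]{FW}). Its hypotheses are listed in \cite[\S3]{BCS}, and those not mentioned above hold automatically. Indeed, $p\geq5$ is unramified in $F$, so $\bar T_h$ is $p$-distinguished over $F$ and the exceptional case for $p=5$ does not occur. The inert part of the level is trivial. A minimal modular lift over $F$ is obtained by base change from $\Q$.

\begin{theorem}\label{unr}
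If $(K,d)$ is regular and $p\nmid D$, then $\dd(f,K,d)$ is a unit.
\end{theorem}

\begin{proof}
\emph{Step 1: choices.} Choose a prime $\ell_0\equiv1\pmod4$ that does not divide $pdN$ and splits in $K$. We require that in $F:=\Q(\sqrt{\ell_0})$ the prime $p$ be inert, and that a prime factor of $Nc_0$ be inert exactly when it is congruent to $-1$ modulo $p$. This is possible because $D$ is prime to $pNc_0$. Set $\mathcal K:=KF$. The datum $(K,d\ell_0)$ is regular, and we mark the objects attached to it by a dagger.

Since $F\not\subset K(\bar T,\mu_{Np})$, there is a special prime $q$ that is inert in $F$. Take $\eta=1$. Let $h$ be a newform occurring in $\cS_\m$ when $\Sigma$ is the set of prime factors of $N$. Write $d=d_0$ or $d=\pm pd_0$, where $d_0$ is a fundamental discriminant prime to $p$, and put $h_0:=h\otimes\epsilon_{d_0}$. Let $h_1$ be $h_0$ if $p\nmid d$, and the member of weight $k+p-1$ of its Hida family if $p\mid d$. In both cases $T_h\otimes\epsilon_d$ is a specialization of the deformation $\mathcal T$ attached to $h_1$.

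Theorem \ref{wan} applies to $h_1$. The primes above $p$ and $q$ split in $\mathcal K/F$, because $p$ and $q$ are inert in $F$ and unramified in $K$. The prime factors of $Nc_0\ell_0$ split in $K$, and those of $D$ ramify in $\mathcal K/F$. The condition on norms holds by the choice of $F$ and because $q^2\equiv1\pmod p$. Irreducibility follows from Lemma \ref{image}(1), as $F$ is ramified at $\ell_0$.

Fix $\Sigma'$ containing the prime factors of $N$. For each of our two data, let $\Sigma$ consist of all primes in $\Sigma'$ that are allowed in \S\ref{complexes}. Let $\mathfrak a$ be the kernel of the specialization $\mathbb I[\![\Gamma_{\mathcal K}]\!]\to\Lambda$ that gives $T_h\otimes\chi\otimes\Lambda$, and let $\mathscr L_\Lambda$ be the image of $\mathscr L$.

\emph{Step 2: the algebraic side.} Let $\mathcal A$ be the discrete module attached to $\mathcal T$. By irreducibility, $H^1(\mathcal K,\mathcal A[\mathfrak a])=H^1(\mathcal K,\mathcal A)[\mathfrak a]$. For $w\mid p$, the kernel of $H^1(\mathcal K_w,\mathcal A^-[\mathfrak a])\to H^1(I_w,\mathcal A^-)$ is built from subquotients of $H^0(\mathcal K_w,\mathcal A^-/\mathcal A^-[\mathfrak a])$ and $H^1_{\mathrm{unr}}(\mathcal K_w,\mathcal A^-)$. Both groups are killed by $y-1$, for every value $y$ of the character of $G_{\mathcal K_w}$ on $\mathcal A^-$. By Lemma \ref{local}, some such $y-1$ is a non-zero constant modulo $\mathfrak a$. So this kernel is killed by a power of $p$.

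The primes of $\Sigma'\smallsetminus\{p\}$ that do not split in $K$ split completely in $K_\infty/K$. By purity, their local cohomology is also killed by a power of $p$. Decomposing under $\Gal(\mathcal K/K)$, we conclude that
\[ (\mathcal Y/\mathfrak a\mathcal Y)[1/p]\simeq(Y_h\oplus Y_h^\dagger)[1/p]. \]
In particular $\mathcal Y/\mathfrak a\mathcal Y$ is torsion. The Fitting ideal of $\mathcal Y$ lies in $(\mathscr L)$, and Fitting ideals commute with base change. So $\mathscr L_\Lambda$ divides $\ch(\mathcal Y/\mathfrak a\mathcal Y)$, and
\[ \lambda(\mathscr L_\Lambda)\leq\lambda(Y_h)+\lambda(Y_h^\dagger). \]

\emph{Step 3: the analytic side.} Let $\Theta$ and $\Theta^\dagger$ be the elements $\theta(\phi_h^\Sigma)$ for the two data, and put $\Pi:=\Theta\Theta^\dagger(\Theta\Theta^\dagger)^\iota$. Let $\psi$ be a character of $\Gamma$ of conductor $p^n$, with $n$ large. We have
\[ L(h/\mathcal K,\chi\psi,s)=L(h/K,\chi\psi,s)\,L(h/K,\chi^\dagger\psi,s). \]
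Compare \eqref{waldspurger} with the interpolation property of $\mathscr L$. The same Euler factors are removed at the primes split in $K$. Those at the other primes are non-zero and independent of $\psi$. The Gauss sums are roots of unity times square roots of the norm of the conductor. Hence
\[ v(\psi(\mathscr L_\Lambda))=v(\psi(\Pi))+C_1+C_2n \]
for constants $C_1$ and $C_2$. For non-zero $y\in\Lambda$ and large $n$ one has $v(\psi(y))=\mu(y)v(\varpi)+\lambda(y)v(\psi(\gamma)-1)$. It follows that $C_2=0$ and $\lambda(\mathscr L_\Lambda)=\lambda(\Pi)=2\lambda(\Theta)+2\lambda(\Theta^\dagger)$.

Proposition \ref{formula} now gives $v_\Omega(\dd)+v_\Omega(\dd^\dagger)\leq0$. Both defects lie in $\Lambda$, so both are units.
\end{proof}

\subsection{Ramified primes}\label{ramified}

Suppose that $p\mid D$. Choose an imaginary quadratic field $K'$, of discriminant $D'$, in which $p$ is inert and all other prime factors of $ND$ split. Put $\mathfrak D:=\{1,D,D',DD'\}$. We consider four data. For each of them, the representation of $G_\Q$ induced from $\chi$ is the sum of two characters $\epsilon_d$, as follows:
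\[ \begin{array}{c|cccc}
i&1&2&3&4\\\hline
\text{datum}&(K,1)&(K,D')&(K',1)&(K',D)\\
\text{pair}&\{1,D\}&\{D',DD'\}&\{1,D'\}&\{D,DD'\}
\end{array} \]
The data $1$, $3$ and $4$ are regular, and Theorem \ref{unr} applies to $3$ and $4$. The first two pairs partition $\mathfrak D$, and so do the last two.

Let $g$ be a newform congruent to $f$ whose level has all its prime factors split in $KK'$, and let $\Sigma$ be the set of these primes. For $d\in\mathfrak D$ define $\Cr(d)$ and $\Cs(d)$ as in \S\ref{complexes}, but over $\Q$ and for $T_g\otimes\epsilon_d$, with unramified conditions outside $p$ and $\Sigma$. By Shapiro's lemma, the complexes $\Cr_\cO$ and $\Cs_\cO$ of each datum are the direct sums of those of its pair. Therefore
\begin{equation}\label{additive}
\nu_{\cO,1}+\nu_{\cO,2}=\nu_{\cO,3}+\nu_{\cO,4}.
\end{equation}
Let $\rho_d$ be the rank of $H^1(\Cr(d))$. We first choose $g$ so that these ranks are small.

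\begin{lemma}\label{cheb}
Let $L\supset KK'$ be as in Lemma \ref{image}(3), and let $\sigma\in G_\Q$. For $d$ in a subset of $\mathfrak D$, suppose that $\sigma$ has the eigenvalue $1$ on $\bar T\otimes\epsilon_d$, and let $c_d\in H^1(\Q,\bar T\otimes\epsilon_d)$ be non-zero. Then infinitely many primes $\ell$ with Frobenius $\sigma$ in $L$ satisfy $\loc_\ell c_d\neq0$ for all these $d$.
\end{lemma}

\begin{proof}
At a prime with Frobenius $y\sigma$, where $y\in G_L$, the localization of $c_d$ is $c_d(y)+c_d(\sigma)$ in the $\sigma$-coinvariants. By Lemma \ref{image}(3), $y\mapsto c_d(y)$ is a non-zero homomorphism to this space. So each $d$ excludes a proportion at most $1/p$ of the elements $y$, and $4/p<1$.
\end{proof}

\begin{lemma}\label{lowering}
There is a newform $g$ as above with $\rho_d\leq1$ for all $d\in\mathfrak D$.
\end{lemma}

\begin{proof}
Since $K'\not\subset K(\bar T)$, Lemma \ref{image}(2) gives $\sigma\in G_{KK'}$ with $1$ as a simple eigenvalue on $\bar T$. Let $\ell\nmid N$ have Frobenius $\sigma$ in $KK'(\bar T)$. Then $\ell\not\equiv1\pmod p$, and $\bar T\otimes\epsilon_d\simeq\F\oplus\F(1)$ over $\Q_\ell$. The local $H^1$ is a hyperbolic plane. Its two isotropic lines are the unramified line $H^1(\Q_\ell,\F)$ and $H^1(\Q_\ell,\F(1))$.

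Let $n$ be a square-free product of such primes. Let $W_d(n)$ be the $H^1$ of the Selmer complex of $\bar T\otimes\epsilon_d$ over $\Q$ with the ordinary condition at $p$, the condition $H^1(\Q_\ell,\F(1))$ at $\ell\mid n$, and unramified conditions elsewhere. These conditions are self-dual. So if we drop the condition at a new prime $\ell$, the image in the local $H^1$ is one of the two isotropic lines. Thus $\dim W_d(n\ell)=\dim W_d(n)-1$ if $\loc_\ell W_d(n)\neq0$, and $\dim W_d(n\ell)=\dim W_d(n)+1$ otherwise.

The kernel of $W_d(n)\to H^1(\Q,\bar T\otimes\epsilon_d)$ is $H^0(\Q_p,\bar T^-\otimes\epsilon_d)$. The four characters $\epsilon_d$ are distinct on $G_{\Q_p}$, so this kernel is non-zero for at most one $d$, and then it is a line. By Lemma \ref{cheb}, we can choose $\ell$ so that the dimension drops for every $d$ for which $W_d(n)$ is larger than the kernel. On repeating this, each dimension eventually alternates between $0$ and $1$, except that one of them may alternate between $1$ and $2$. So for some $n$ all four are at most $1$.

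We now use the lifting theorem of Khare and Wintenberger (\cite[Theorems 9.7 and 10.1, Corollary 4.7]{KW}; see \cite{DT} for small weights). As $\bar T(r)$ is modular and absolutely irreducible over $\Q(\mu_p)$, it has a modular lift with the following properties. The lift is crystalline at $p$ of Serre's weight $k_0\leq p+1$, has determinant $\varepsilon^{k_0-1}$, and is minimally ramified outside $np$. At each $\ell\mid n$ it is semistable, with unramified quotient reducing to $\omega^r$. Here $k_0\equiv k\pmod{p-1}$, and $k_0=2$ if $k=2$. The lift is ordinary, because $\bar T$ is reducible at $p$ (\cite[Theorem 2.6]{Ed}). Let $g$ be the member of weight $k$ of its Hida family. It is congruent to $f$, its level is $n$ times the conductor of $\bar T$, and $a_\ell(g)=\ell^r$ for $\ell\mid n$.

For $\ell\mid n$, the image of $H^1(\Q_\ell,T_g)$ modulo $\varpi$ is $H^1(\Q_\ell,\F(1))$, by the argument at the end of Proposition \ref{formula}. For the other $\ell\in\Sigma$, minimality means that $H^1(I_\ell,T_g)$ is torsion-free, so the finite group $H^1(\Q_\ell,T_g)$ is unramified. Hence $H^1(\Cr(d))/\varpi$ injects into $W_d(n)$.
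\end{proof}

\begin{theorem}
If $p\mid D$, then $\dd(f,K,1)$ is a unit.
\end{theorem}

\begin{proof}
By Corollary \ref{invariance}, we may replace $f$ by the form $g$ of Lemma \ref{lowering}. Write $\kappa^{(i)}$, $\dd_i$ and $Z_i$ for the class, the defect and the cycle $Z_\chi$ of the $i$-th datum.

\emph{Step 1: ranks.} For $i=1,3,4$ we have $X\sim\Lambda\oplus M\oplus M$, so $X\otimes_\Lambda\cO$ has odd rank. By \eqref{duality} and \eqref{PT}, this is the rank of $H^1(\Cr_\cO)$. Hence
\[ \rho_1+\rho_D=\rho_1+\rho_{D'}=\rho_D+\rho_{DD'}=1. \]
So the discriminants with $\rho_d=1$ are either $1$ and $DD'$, or $D$ and $D'$. They have the same sign, which we call $\eta$, and each of the four pairs contains exactly one of them. Let $s$ and $s'$ generate the two corresponding modules $H^1(\Cr(d))$. Write $\cE\kappa^{(i)}_\cO=b_is$ or $b_is'$, as appropriate. Each of $s,s'$ occurs once for $i\in\{1,2\}$ and once for $i\in\{3,4\}$. As $\dd_3$ and $\dd_4$ are units, Proposition \ref{special} gives $b_3b_4\neq0$.

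\emph{Step 2: a special prime.} Let $m\geq1$. Apply Lemma \ref{cheb} with $\sigma=\tau$ to the reductions of the primitive cohomology classes of which $s$ and $s'$ are multiples. We obtain a prime $q$ that is special of depth $m$ for all four data, and at which both reductions are non-zero. For the two discriminants in question $\epsilon_d(q)=\eta$, so these localizations are detected by $\loc_q^\eta$. Therefore
\[ \xi:=\loc_q^\eta(s)\loc_q^\eta(s')\in\cO/\varpi^m \]
has valuation bounded independently of $m$.

\emph{Step 3: the four-term relation.} By Lemma \ref{multone}, we may identify $\cS_\m$ with $\HH_\m$ and regard the reductions of the $Z_i$ as elements of this ring. We claim that
\begin{equation}\label{fourterm}
(Z_1Z_2)^2=w\,(Z_3Z_4)^2\quad\text{for some }w\in\Z_p^\times.
\end{equation}
Since $\HH_\m$ is reduced, it is enough to check this under each $\phi_h^\Sigma$, with $w$ independent of $h$. The four characters are trivial at the primes above $\Sigma$. So $\phi_h^\Sigma(Z_i)$ is $\phi_h(Z_i)$ times a factor independent of $i$. Now apply \eqref{waldspurger}, with conductors $1$, $|D'|$, $1$ and $|D|$. Both sides of \eqref{fourterm} involve the same product $\prod_{d\in\mathfrak D}L(h\otimes\epsilon_d,k/2)$. Apart from the orders of the unit groups, which are prime to $p$, the remaining factors are
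\[ |D|^{2r+1}|D'|\quad\text{on the left},\qquad p^{2r}|D|\,|D'|^{2r+1}\quad\text{on the right}. \]
Both have $p$-adic valuation $2r+1$, and \eqref{fourterm} follows.

\emph{Step 4: conclusion.} The surjective eigenfunctional $\phi_f^\Sigma$ is a unit times a ring homomorphism $\HH_\m\to\cO/\varpi^m$. By \eqref{trivial}, $\loc_q^\eta(\cE\kappa_\cO^{(i)})$ is a unit times $\phi_f^\Sigma(Z_i)$, multiplied by the factors $1-\epsilon_d(p)p^r/\alpha$ for $d$ in the $i$-th pair. These factors have the same product over $i=1,2$ as over $i=3,4$. So \eqref{fourterm} gives
\[ (b_1b_2\xi)^2\doteq(b_3b_4\xi)^2\quad\text{in }\cO/\varpi^m. \]
For large $m$ this forces $v_\cO(b_1b_2)=v_\cO(b_3b_4)<\infty$. In particular $\kappa^{(2)}\neq0$, so $\dd_2$ is defined and lies in $\Lambda$. By Proposition \ref{special} and \eqref{additive},
\[ v_\cO(\dd_1)+v_\cO(\dd_2)=v_\cO(\dd_3)+v_\cO(\dd_4)=0. \]
Both terms on the left are non-negative, so $\dd_1$ is a unit.
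\end{proof}

Together with Theorem \ref{unr}, this completes the proof of Theorem \ref{main}.

\end{document}
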